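\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\vect}{\mathrm{vect}_K}

\begin{document}

\title{Realisations of posets in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chach\'olski, Jin and Tombari that the realisation of a distributive upper semilattice of finite-type is again a distributive upper semilattice. Each point of a realisation is encoded by a real valued function on the underlying poset. In the finite distributive case, restricting these functions to the prime elements identifies the realisation with a subposet of a cube, whose coproducts and products are coordinatewise maxima and minima. The same encoding gives a short derivation of their Koszul formula for Betti diagrams of functors indexed by realisations.
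\end{abstract}

\section{Introduction}

Multiparameter persistence relies on the interplay between the poset $[0,\infty)^r$ and its grid $\mathbb{N}^r$. To extend this interplay to other posets, Chach\'olski, Jin and Tombari~\cite{CJT} associate with a poset $I$ its \textbf{realisation} $\R(I)$, which is obtained by filling in cubes between elements of $I$ and their parents. They single out two of their theorems:
\begin{itemize}
\item their main result on posets~\cite[Theorem 6.1]{CJT}: if $I$ is a distributive upper semilattice of finite-type, then $\R(I)$ is a distributive upper semilattice;
\item their concluding theorem on functors~\cite[Theorem 10.19]{CJT}: Betti diagrams of functors indexed by $\R(I)$ are computed by Koszul complexes on finite grids, and vanish above the parental dimension.
\end{itemize}
The purpose of this article is to give a simpler proof of the first theorem. We also reprove the second. Both are obtained in full generality, and no result of~\cite{CJT} is used in the proofs.

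\bigskip
Part I treats the first theorem (Theorem~\ref{main}). The proof in~\cite{CJT}, the only earlier one we know, works with separate coordinates on each cube and with translations between them. It shows that distributivity implies a consistency condition, that consistency makes the translations functorial, and that the resulting Grothendieck construction has coproducts. It then constructs products by a second formula and checks the distributive law on the two formulas.

We use one system of coordinates for all the cubes. It is enough to consider finite $I$. If $M$ is the set of prime elements of $I$, then $\R(I)$ is isomorphic to the poset of functions $\varphi\colon M\to[-1,0]$ such that
\begin{itemize}
\item $\varphi(m)=0$ or $\varphi(m')=-1$, whenever $m<m'$;
\item the support of $\varphi$ has a lower bound in $I$.
\end{itemize}
For instance, a chain is realised as a staircase path along edges of a cube. These two conditions are preserved by maxima, and by minima of functions having a common lower bound. The distributive law is therefore inherited from the interval $[-1,0]$.

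The ingredients have a history. Lemma~\ref{birkhoff} is the known extension of Birkhoff's representation theorem~\cite{Birkhoff} to semilattices, see Bailey and Oliveira~\cite{BO} and Gonz\'alez and Calomino~\cite{GC}. We include its short proof. The two conditions above are modelled on the standard embedding of a CAT(0) cube complex described by Ardila, Owen and Sullivant~\cite[Section 2]{AOS}. Our contribution is to observe that, in such coordinates, the relation on $\R(I)$ becomes the coordinatewise order (Proposition~\ref{coordinates}).

Part II treats the second theorem (Theorem~\ref{betti}) and is independent of Sections~\ref{sec:semilattices} and~\ref{sec:main}. Our claim there is more modest. The homological step is the classical computation of $\Tor$ in two ways. For semilattices, Asashiba~\cite{Asashiba} has already explained the Koszul formula of~\cite{CJT,CGRST} in this manner, through a projective resolution of a simple module. What we add is a direct description of the parents of a grid point and of their products (Lemma~\ref{cube}), which removes the need for the dimension theory of~\cite{CJT}.

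\bigskip
\noindent
\textbf{Part I, posets.}

\section{Basic notions}\label{sec:basic}

We follow the terminology of~\cite{CJT}.

\begin{point}
Let $I$ be a poset. The symbols $I\leq a$ and $I<a$ denote the sets of elements below, respectively strictly below, $a$. The poset $I$ is of \textbf{finite-type} if all the sets $I\leq a$ are finite. The maximal elements of $I<a$ are the \textbf{parents} of $a$, and they form the set $\Par_I(a)=\Par(a)$. Lower bounds are called \textbf{ancestors}, greatest lower bounds \textbf{products} ($\wedge$), and least upper bounds \textbf{coproducts} ($\vee$). An \textbf{up-set} is a subset closed under passing to larger elements, and a \textbf{down-set} is defined dually. Functions with values in $[-1,0]$ are ordered pointwise, and the \textbf{support} $\supp(f)$ of such a function is the set on which it is negative.
\end{point}

\begin{Def}\label{realisation}
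Let $I$ be of finite-type. The elements of its \textbf{realisation} $\R(I)$ are the pairs $x=(a,f)$, where $a$ is in $I$ and $f\colon\Par(a)\to(-1,0]$ is a function whose support has an ancestor in $I$. For such a pair, define $\hat x\colon I\to[-1,0]$ by
\[
\hat x(c):=\begin{cases}
-1 & \text{if } a\leq c,\\
\min\big(\{0\}\cup\{f(p)\mid p\in\Par(a),\ p\leq c\}\big) & \text{otherwise.}
\end{cases}
\]
The relation $x\leq(b,g)$ means that $a\leq b$ and $\hat x(q)\leq g(q)$ for all $q$ in $\Par(b)$.
\end{Def}

This is the definition in~\cite[4.3 and 4.10]{CJT}, with the three conditions on the relation written as two. The restriction of $\hat x$ to $\Par(b)$ is denoted there by $T_{a\leq b}f$.

\begin{point}\label{hat}
The function $\hat x$ reverses the order, extends $f$, and equals $-1$ exactly on the elements above $a$. In particular it determines $x$. Its support has an ancestor, namely any ancestor of $\{a\}\cup\supp(f)$. Moreover, for $y=(b,g)$,
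\[
x\leq y\quad\text{if and only if}\quad \hat x\leq\hat y .
\]
Indeed, if $\hat x\leq \hat y$, evaluate at $b$ and at its parents. Conversely, let $x\leq y$ and $\hat y(c)<0$. Either $b\leq c$, and then $\hat x(c)=-1$, or $\hat y(c)=g(q)$ for a parent $q\leq c$ of $b$, and then $\hat x(c)\leq\hat x(q)\leq g(q)$. This also shows that $\R(I)$ is a poset.
\end{point}

\section{Prime elements of upper semilattices}\label{sec:semilattices}

\begin{point}
An \textbf{upper semilattice} is a poset in which any two elements have a coproduct. It is \textbf{distributive} if, whenever $u\wedge w$ and $v\wedge w$ exist, $(u\vee v)\wedge w$ exists and equals $(u\wedge w)\vee(v\wedge w)$. One cannot reduce to distributive lattices by adjoining a minimum: three incomparable elements below a common maximum form a distributive upper semilattice, and adjoining a minimum destroys its distributivity.
\end{point}

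\begin{point}
In the rest of this section, $I$ is a non-empty finite distributive upper semilattice. It has a maximum. Every subset with an ancestor has a product, namely the coproduct of all its ancestors.

An element $m$ is \textbf{prime} if it is not the maximum and if, whenever $u\wedge v$ exists and $u\wedge v\leq m$, either $u\leq m$ or $v\leq m$. Let $M\subset I$ be the subposet of primes, and set $M_a:=\{m\in M\mid a\leq m\}$.
\end{point}

\begin{lemma}\label{birkhoff}
\begin{enumerate}
\item $a\leq b$ if and only if $M_b\subset M_a$.
\item The sets $M_a$ are exactly the up-sets of $M$ that have an ancestor in $I$.
\item $p$ is a parent of $a$ if and only if $M_p$ is obtained from $M_a$ by adding one element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1):\quad One implication is clear. Let $a\not\leq b$, and choose $m$ maximal subject to $b\leq m$ and $a\not\leq m$. We need to show that $m$ is prime. It is not the maximum. Suppose $u\wedge v\leq m$ with $u\not\leq m$ and $v\not\leq m$. By maximality, $a$ lies below both $m\vee u$ and $m\vee v$. Applying distributivity twice gives the contradiction
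\[
a\leq(m\vee u)\wedge(m\vee v)=m\vee\big(u\wedge(m\vee v)\big)=m\vee(u\wedge m)\vee(u\wedge v)=m .
\]
All these products exist, since $u\wedge v$ is an ancestor of $\{m,u,v\}$.
\smallskip

\noindent
(2):\quad The set $M_a$ is an up-set with ancestor $a$. If $U\subset M$ is an up-set with an ancestor, put $a:=\bigwedge U$. Then $U\subset M_a$. A prime above $a$ lies above an element of $U$ and hence belongs to $U$.
\smallskip

\noindent
(3):\quad If $p<a$, then adding to $M_a$ a maximal element of $M_p\setminus M_a$ gives an up-set with ancestor $p$. The statement thus follows from (1) and (2).
\end{proof}

For a parent $p$ of $a$, we denote by $m_{p<a}$ the only element of $M_p\setminus M_a$. By (1), different parents of $a$ give different primes.

\section{Realisations of distributive upper semilattices}\label{sec:main}

This section proves~\cite[Theorem 6.1]{CJT}:

\begin{thm}\label{main}
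The realisation of a distributive upper semilattice of finite-type is a distributive upper semilattice.
\end{thm}

\begin{point}
For $I$ and $M$ as in Section~\ref{sec:semilattices}, let $X\subset[-1,0]^M$ be the subposet of functions $\varphi$ satisfying:
\begin{itemize}
\item[(a)] if $m<m'$, then $\varphi(m)=0$ or $\varphi(m')=-1$;
\item[(b)] $\supp(\varphi)$ has an ancestor in $I$.
\end{itemize}
\end{point}

\begin{prop}\label{coordinates}
The assignment $x\mapsto\hat x|_M$ is an isomorphism of posets $\R(I)\to X$.
\end{prop}

\begin{proof}
For $x=(a,f)$, Definition~\ref{realisation} gives
\begin{equation}\label{formula}
\hat x(m)=\begin{cases}
-1 & \text{if } m\in M_a,\\
f(p) & \text{if } m=m_{p<a}\text{ for some $p$ in }\Par(a),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This function satisfies (a), because $M_a$ and the sets $M_a\cup\{m_{p<a}\}$ are up-sets. It satisfies (b) by~\ref{hat}.

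Let $\varphi$ be in $X$. By (a) and (b), $\varphi^{-1}(-1)$ is an up-set with an ancestor, so it equals $M_a$ for some $a$. If $-1<\varphi(m)<0$, then $M_a\cup\{m\}$ is also an up-set with an ancestor, so $m=m_{p<a}$ for a parent $p$ of $a$. Thus $\varphi$ has the form~\eqref{formula}, with $f(p):=\varphi(m_{p<a})$. If $w$ is an ancestor of $\supp(\varphi)$ and $f(p)<0$, then $M_p\subset\supp(\varphi)\subset M_w$, and hence $w\leq p$. Therefore $(a,f)$ belongs to $\R(I)$, and the assignment is surjective.

The assignment preserves the order by~\ref{hat}. To show that it reflects the order, and so is also injective, let $x=(a,f)$ and $y=(b,g)$ satisfy $\hat x\leq\hat y$ on $M$. Then $M_b\subset M_a$, so $a\leq b$. Let $q$ be a parent of $b$. For any $c\leq b$, the set $M_c$ contains $M_b$, and hence
\[
c\leq q\iff M_q\subset M_c\iff c\leq m_{q<b}.
\]
Applying this to $a$ and to its parents gives $\hat x(q)=\hat x(m_{q<b})\leq\hat y(m_{q<b})=g(q)$. Thus $x\leq y$.
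\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $I$ is finite and non-empty, and identify $\R(I)$ with $X$. For $\varphi$ and $\psi$ in $X$, both $\max(\varphi,\psi)$ and $\min(\varphi,\psi)$ satisfy (a). This is clear if $\varphi$ and $\psi$ fulfil the same alternative for $m<m'$, and otherwise the maximum is $0$ at $m$ and the minimum is $-1$ at $m'$. Condition (b) passes from a function to every larger function. Hence $\max(\varphi,\psi)$ is always in $X$, and $\min(\varphi,\psi)$ is in $X$ whenever $\varphi$ and $\psi$ have a common ancestor in $X$. Thus coproducts exist and are pointwise maxima, while products exist exactly for pairs with an ancestor and are pointwise minima. If $\varphi\wedge\chi$ and $\psi\wedge\chi$ exist, then $\varphi\vee\psi$ and $\chi$ have a common ancestor, and
\[
(\varphi\vee\psi)\wedge\chi=(\varphi\wedge\chi)\vee(\psi\wedge\chi),
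\]
since this identity holds in $[-1,0]$.

In general, each $I\leq d$ is a finite distributive upper semilattice, and $\R(I)$ is the directed union of its down-sets $\R(I\leq d)$. Products of pairs in a down-set agree with those in the ambient poset. For $d\leq d'$, the coproduct in $\R(I\leq d')$ of two elements of $\R(I\leq d)$ lies below their coproduct in $\R(I\leq d)$. It therefore belongs to $\R(I\leq d)$, and the two coincide. Consequently coproducts in $\R(I\leq d)$ are coproducts in $\R(I)$. As any three elements lie in some $\R(I\leq d)$, the theorem follows.
\end{proof}

\bigskip
\noindent
\textbf{Part II, functors.} From now on $I$ is an arbitrary poset of finite-type.

\section{Grids in realisations}

\begin{point}
For $d$ in $I$ and a finite set $V\subset(-1,0)$, the \textbf{grid} $\R_{I\leq d}(I,V)$ is the finite subposet of $\R(I)$ of pairs $(a,f)$ such that $a\leq d$ and $f$ takes values in $V\cup\{0\}$.

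The \textbf{parental dimension} $\text{par-dim}_J(x)$ of an element $x$ of a poset $J$ is the supremum of the sizes of finite sets $U\subset(J<x)$ such that $U$ has an ancestor and $x$ is a minimal upper bound of any two distinct elements of $U$.
\end{point}

\begin{lemma}\label{cube}
Let $x=(a,f)$ be in $Q:=\R_{I\leq d}(I,V)$, and suppose some $\varepsilon$ in $V$ is smaller than all values of $f$. Then every non-empty subset of $\Par_Q(x)$ with an ancestor in $Q$ has a product in $Q$, and has at most $\text{\rm par-dim}_{\R(I)}(x)$ elements.
\end{lemma}

\begin{proof}
For $S\subset\Par(a)$, let $f_S$ be obtained from $f$ by lowering each value $f(p)$, for $p$ in $S$, to the next smaller element of $V$. Set $x_S:=(a,f_S)$ and $x_p:=x_{\{p\}}$. The pair $x_S$ is in $Q$ if and only if $\supp(f_S)$ has an ancestor.

Let $y=(b,g)\leq x$ in $Q$. We claim that
\begin{equation}\label{below}
x_S\in Q\ \text{ and }\ y\leq x_S\quad\iff\quad \hat y(p)<f(p)\ \text{ for all $p$ in $S$.}
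\end{equation}
Since $\hat y$ takes values in $V\cup\{-1,0\}$, the right side says that $\hat y\leq f_S$ on $\Par(a)$. This inequality gives $\supp(f_S)\subset\supp(\hat y)$, and the latter set has an ancestor by~\ref{hat}. The claim follows.

If $y<x$, then $\hat y(p)<f(p)$ for some $p$ in $\Par(a)$. This is clear if $b=a$, and if $b<a$, any parent $p\geq b$ of $a$ has $\hat y(p)=-1$. So every $y<x$ in $Q$ lies below some $x_p$ in $Q$. As the $x_p$ are pairwise incomparable, those belonging to $Q$ are exactly the parents of $x$. By~\eqref{below}, if a non-empty set of parents $\{x_p\mid p\in S\}$ has an ancestor, then $x_S$ is its product.

Finally, let $p\neq q$, and let $(c,h)\leq x$ be an upper bound of $x_p$ and $x_q$ in $\R(I)$. Then $c=a$ and $f\geq h\geq\max(f_{\{p\}},f_{\{q\}})=f$. Thus $x$ is a minimal upper bound of $x_p$ and $x_q$, which gives the bound on the size.
\end{proof}

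\section{Betti diagrams and Koszul complexes}

\begin{point}[\em Resolutions]
Let $J$ be a poset and $\vect$ the category of finite dimensional vector spaces over a field $K$. The functor $K[x,-)\colon J\to\vect$ is constant with value $K$ on the elements above $x$ and is zero elsewhere. Finite direct sums of such functors are \textbf{free}. For $1\leq n\leq\infty$, an \textbf{$n$-resolution} of $F\colon J\to\vect$ is an exact sequence
\[
\cdots\to P_1\to P_0\to F\to0
\]
with free terms $P_j$, for $0\leq j<n$. All its maps are denoted by $\partial$. It is \textbf{minimal} if each of its endomorphisms that is the identity on $F$ is invertible. The \textbf{Betti diagrams} of an $n$-resolvable functor are defined by means of a minimal $n$-resolution: for $j<n$, the dimension of $(\beta^jF)_x$ is the number of summands $K[x,-)$ in $P_j$. The set of $x$ for which this number is non-zero is denoted by $\supp(\beta^jF)$.
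\end{point}

The following property of minimal resolutions is standard.

\begin{lemma}\label{minimal}
In a minimal $n$-resolution, let $\lambda\colon P_j\to K[x,-)$ be the projection onto a summand. If $z$ in $P_j(x)$ satisfies $\partial z=0$, then $\lambda z=0$.
\end{lemma}

\begin{proof}
Otherwise we may assume $\lambda z=1$. Regard elements at $x$ as morphisms out of $K[x,-)$, and set $\phi_j:=\mathrm{id}-z\lambda$. If $j+1<n$, choose $w$ with $\partial w=z$ and set $\phi_{j+1}:=\mathrm{id}-w\lambda\partial$. Together with the identity elsewhere, this is an endomorphism of the resolution. It is not invertible, as $\phi_jz=0$.
\end{proof}

\begin{point}[\em Koszul complexes]
Let $x$ be an element of a finite poset $Q$, and fix a linear ordering of its parents. For $S\subset\Par_Q(x)$, let $Q_S$ be the set of ancestors of $S\cup\{x\}$ in $Q$. The \textbf{Koszul complex} of $G\colon Q\to\vect$ at $x$ has terms
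\[
(\Kos_xG)_k:=\bigoplus_{S\subset\Par_Q(x),\ |S|=k}\colim_{Q_S}G ,
\]
and its differential is the alternating sum of the maps induced by the inclusions $Q_S\subset Q_{S\setminus\{s\}}$. The term of degree $0$ is $G(x)$, and sets $S$ without an ancestor contribute zero. This is therefore the complex of~\cite[Section 10]{CJT}.
\end{point}

\begin{prop}\label{tor}
Let $P\to F$ be a minimal $n$-resolution of $F\colon J\to\vect$, and let $Q\subset J$ be a finite subposet containing $\supp(\beta^jF)$ for all $j<n$. Let $x$ be in $Q$ and $i<n$. Suppose that either $i\leq2$, or every non-empty $Q_S$ has a maximum. Then $(\beta^iF)_x\cong H_i(\Kos_x(F|_Q))$.
\end{prop}

\begin{proof}
View covariant and contravariant functors on $Q$ as left and right modules over its incidence algebra. Put $G:=F|_Q$, and let $E$ be the simple right module supported at $x$. We compute $\Tor_i(E,G)$ twice, using that a projective resolution of either argument computes $\Tor$~\cite[Theorem 2.7.2]{Weibel}.

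The terms $P_j|_Q$ are free, so $P|_Q$ is the beginning of a projective resolution of $G$. For $j<n$, the space $E\otimes P_j|_Q$ is the part of $P_j(x)$ coming from the summands $K[x,-)$. By Lemma~\ref{minimal}, the differential into it is zero. Hence $\Tor_i(E,G)\cong(\beta^iF)_x$.

For a down-set $D\subset Q$, let $K_D$ be the right module that is constant with value $K$ on $D$ and is zero elsewhere. Then $K_D\otimes G=\colim_DG$, and $K_D$ is projective if $D$ is empty or has a maximum. Thus $\Kos_xG=C\otimes G$ for a complex $C$ with $C_k=\bigoplus_{|S|=k}K_{Q_S}$. Its value $C(y)$ is zero if $y\not\leq x$, and is $K$ in degree $0$ if $y=x$. If $y<x$, then $C(y)$ is the augmented chain complex of the simplex on the non-empty set of parents of $x$ above $y$, which is acyclic. So $C$ is a resolution of $E$.

If every non-empty $Q_S$ has a maximum, this resolution is projective, and we are done. In any case $C_0$ and $C_1$ are projective. Let $W:=\operatorname{coker}(C_3\to C_2)\cong\ker(C_1\to C_0)$. By right exactness, the homology of $C\otimes G$ in degrees at most $2$ is that of
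\[
0\to W\otimes G\to C_1\otimes G\to C_0\otimes G\to 0.
\]
It is therefore unchanged if $\cdots\to C_3\to C_2$ is replaced by a projective resolution of $W$. So $H_i(C\otimes G)\cong\Tor_i(E,G)$ for $i\leq2$.
\end{proof}

We can now deduce~\cite[Theorem 10.19]{CJT}. Statements (1) and (2) are formulated there for points of $\supp(\beta^iF)$, all of which belong to the grid $Q$ below.

\begin{thm}\label{betti}
Let $I$ be a poset of finite-type and $F\colon\R(I)\to\vect$ an $n$-resolvable functor. Suppose that the grid $Q=\R_{I\leq d}(I,V)$ contains $\supp(\beta^jF)$ for all $j<n$. Let $x=(a,f)$ be in $\R(I)$ and $0\leq i<n$.
\begin{enumerate}
\item If $x$ is in $Q$ and $i\leq2$, then $(\beta^iF)_x\cong H_i(\Kos_x(F|_Q))$.
\item If $x$ is in $Q$ and some $\varepsilon$ in $V$ is smaller than all values of $f$, then $(\beta^iF)_x\cong H_i(\Kos_x(F|_Q))$.
\item If $i>\text{\rm par-dim}_{\R(I)}(x)$, then $(\beta^iF)_x=0$.
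\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) is the first case of Proposition~\ref{tor}. By Lemma~\ref{cube}, statement (2) is its second case. For (3), we may assume $x$ is in $Q$, since otherwise $(\beta^iF)_x=0$ by hypothesis. Enlarging $V$ preserves the hypothesis, so we may also assume that (2) applies. By Lemma~\ref{cube}, no set of $i$ parents of $x$ has an ancestor in $Q$. Hence $(\Kos_x(F|_Q))_i=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AOS}
Federico Ardila, Megan Owen, and Seth Sullivant.
\newblock Geodesics in CAT(0) cubical complexes.
\newblock {\em Adv. in Appl. Math.}, 48:142--163, 2012. arXiv:1101.2428.

\bibitem{Asashiba}
Hideto Asashiba.
\newblock Relative Koszul coresolutions and relative Betti numbers.
\newblock {\em arXiv:2307.06559}, 2023.

\bibitem{BO}
Colin Bailey and Joseph Oliveira.
\newblock A distributive lattice cover for semilattices.
\newblock {\em arXiv:0902.0360}, 2009.

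\bibitem{Birkhoff}
Garrett Birkhoff.
\newblock Rings of sets.
\newblock {\em Duke Math. J.}, 3:443--454, 1937.

\bibitem{CGRST}
Wojciech Chach\'olski, Andrea Guidolin, Isaac Ren, Martina Scolamiero, and Francesca Tombari.
\newblock Koszul complexes and relative homological algebra of functors over posets.
\newblock {\em arXiv:2209.05923}, 2022.

\bibitem{CJT}
Wojciech Chach\'olski, Alvin Jin, and Francesca Tombari.
\newblock Realisations of posets and tameness.
\newblock {\em arXiv:2112.12209}, 2021.

\bibitem{GC}
Luciano~J. Gonz\'alez and Ismael Calomino.
\newblock Finite distributive nearlattices.
\newblock {\em arXiv:2106.00807}, 2021.

\bibitem{Weibel}
Charles~A. Weibel.
\newblock {\em An introduction to homological algebra}, volume~38 of {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, Cambridge, 1994.

\end{thebibliography}

\end{document}
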